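\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Asymptotic growth of vertex algebras]{Asymptotic growth of vertex algebras, growth of modules and a freeness criterion}
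\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finitely strongly generated graded vertex superalgebra and let $Z_V(\beta)=\sum_\lambda\dim V_\lambda\,e^{-\beta\lambda}$. For the vertex algebras attached to admissible representations, Kac and Wakimoto showed that $Z_V(\beta)\sim A\beta^Be^{\pi^2g/6\beta}$ as $\beta\to0$, and they conjectured that formulas of this shape hold far more generally. We prove the logarithmic form of this prediction for every such $V$: the limit of $\beta\log Z_V(\beta)$ exists. Thus $V$ has an effective central charge $g$, without any assumption of rationality, $C_2$-cofiniteness or modularity. We also obtain a lower bound of the predicted shape, and give an example which shows that no matching upper bound holds in this generality. If $V$ is a simple vertex operator algebra, we show that all its irreducible modules have the same growth $g$. Finally, when the generators have weight at least one, we characterize freely generated vertex algebras by their growth.
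\end{abstract}
\maketitle

\section{introduction}
Let $V=\bigoplus_{\lambda\geq0}V_\lambda$ be a graded vertex superalgebra over $\CC$ with $V_0=\CC\vac$. We say that $V$ is of {\it finite type} if it is strongly generated by finitely many homogeneous elements of positive weight. Examples are the affine vertex superalgebras at any level, the Virasoro vertex algebras, the $W$-algebras with their Dynkin grading, and all graded quotients of these. Finitely generated positively graded differential algebras are the commutative examples. For a graded $V$-module $M$ put
$$Z_M(\beta)=\sum_\lambda\dim M_\lambda\,e^{-\beta\lambda}\qquad(\beta>0).$$
One says that $M$ has the {\it asymptotic datum} $(A,B,g)$, where $A>0$, if
\begin{equation}\label{datum}
Z_M(\beta)\sim A\,\beta^B\,e^{\pi^2g/6\beta}\qquad\mbox{as }\beta\to0.
\end{equation}
The number $g$ is called the {\it growth} of $M$. In conformal field theory it is the effective central charge, which appears in Cardy's formula for the density of states.

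Kac and Peterson \cite{KP} proved \eqref{datum} for integrable representations of affine Lie algebras. Kac and Wakimoto \cite{KW} proved it for admissible representations, and conjectured that irreducible positive energy representations of affine and related Lie algebras always have an asymptotic datum. Arakawa, van Ekeren and Moreau \cite{AEM} developed the datum as an invariant of vertex algebras and used it to find collapsing levels of $W$-algebras. The basic existence result in this setting comes from Zhu's modular invariance theorem.

\begin{theorem}{\em(Zhu \cite{Zhu}; see also \cite{DM}, \cite{AEM})}
Let $V$ be a simple, self-dual, rational and $C_2$-cofinite vertex operator algebra of finite type. Then every irreducible $V$-module has an asymptotic datum with $B=0$.
\end{theorem}

Miyamoto \cite{Mi} extended modular invariance to $C_2$-cofinite algebras which are not rational. Arakawa and Kawasetsu \cite{AK} showed that the character of a quasi-lisse vertex algebra satisfies a modular linear differential equation, which also controls its behaviour as $\beta\to0$. All the existence results known to us rest on modularity or on an explicit character formula, and a general vertex algebra of finite type has neither. Spanning sets give upper bounds for $\beta\log Z_V(\beta)$ (see \cite{GN}), but they do not exclude oscillation. So the first problem raised by \eqref{datum} is the following: {\it does $\beta\log Z_V(\beta)$ converge for every vertex algebra of finite type, and is the limit the same for its irreducible modules?}

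We show that the limit always exists.

\begin{theorem}{\em(=Theorem \ref{main})}
Let $V$ be a vertex superalgebra of finite type. Then the limit
$$g_V=\frac6{\pi^2}\lim_{\beta\to0}\beta\log Z_V(\beta)$$
exists and is finite. Moreover there is a constant $C$, depending only on the weights of the generators, such that $Z_V(\beta)\geq(\beta/9)^Ce^{\pi^2g_V/6\beta}$ for $0<\beta\leq1$.
\end{theorem}

This is the logarithmic form of \eqref{datum}. We do not prove the existence of $A$ and $B$. For arbitrary vertex algebras of finite type they need not exist, and the error $o(1/\beta)$ in $\log Z_V(\beta)$ cannot be replaced by any fixed smaller function (see Example \ref{slow}). We also show that $g_V$ is approximated by imposing only finitely many of the relations of $V$ (see Corollary \ref{trunc}).

Our second result answers the question about modules.

\begin{theorem}{\em(=Corollary \ref{simple})}
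Let $V$ be a simple vertex operator algebra of finite type and let $M=\bigoplus_{n\in\NN}M_n$ be an irreducible $V$-module. Then $\beta\log Z_M(\beta)\to\pi^2g_V/6$ as $\beta\to0$. If $g_V>0$, then
$$\log\dim M_n\sim\pi\sqrt{2g_Vn/3}\qquad\mbox{as }n\to\infty.$$
\end{theorem}

For example, this applies to the simple affine vertex algebra $L_k(\mathfrak g)$ of a simple Lie algebra at every non-critical level, admissible or not. More generally, the growth exists for every irreducible module over a vertex operator algebra of finite type which has finite length as a module over itself.

The number $g_V$ behaves like a multiplicity, and it gives a numerical criterion for the absence of relations.

\begin{theorem}{\em(=Theorem \ref{free})}
Let $V$ be strongly generated by $r_0$ even and $r_1$ odd homogeneous elements, all of weight at least $1$. Then the following are true.
\begin{enumerate}
\item $g_V\leq r_0+r_1/2$, and equality holds if and only if these elements generate $V$ freely.
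\item If $r_1=0$ and there is a relation in weight $w$, then $g_V\leq r_0-\dfrac{6(\log2)^2}{\pi^2w}$.
\end{enumerate}
\end{theorem}

The order $1/w$ in $(2)$ is optimal (see Example \ref{vir}).

The proofs use one inequality. In terms of the temperature $T=1/\beta$, the function $\log Z_V$ is subadditive up to an error $O(\log T)$. To see this we place two copies of $V$ at the points $0$ and $t$, divide the order of each pole between the two points, and count leading terms as $t\to0$. Collisions of points are familiar from the fusion products of Nahm \cite{Na} and Feigin and Loktev \cite{FL}, and from factorization algebras \cite{BD}. Counting dimensions by leading terms for a valuation is the method of Newton--Okounkov bodies \cite{KK}. We combine these with a comparison between a monomial basis of $V$ and the set of all monomials.

\section{fusion and characters}
In this section we prove the inequality between characters on which the paper depends. We first fix our conventions. We refer to \cite{Kac} and \cite{FHL} for the standard identities.

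Throughout, $V=\bigoplus_{\lambda\in\RR_{\geq0}}V_\lambda$ is a vertex superalgebra with $V_0=\CC\vac$. We write $Y(a,t)=\sum_na_{(n)}t^{-n-1}$, and we assume that $a_{(n)}V_\lambda\subset V_{\lambda+h-n-1}$ for $a\in V_h$. The grading is compatible with parity, and {\it homogeneous} refers to both. We fix homogeneous strong generators $a^1,\ldots,a^r$ of weights $h_1,\ldots,h_r>0$. Thus $V$ is spanned by the vectors
$$a^{i_1}_{(n_1)}\cdots a^{i_s}_{(n_s)}\vac,\qquad n_1,\ldots,n_s<0.$$
We allow some $a^i$ to be zero, so that quotients of $V$ inherit the same weights and parities.

A {\it module} is a graded $V$-module $M=\bigoplus_{\lambda\geq0}M_\lambda$, with the same rule for weights, such that $M_{\leq c}=\bigoplus_{\lambda\leq c}M_\lambda$ is finite dimensional for all $c$. We put
$$f_M(T)=\log Z_M(1/T).$$
A shift of the grading changes $f_M(T)$ by $O(1/T)$.

Let $X$ be the set of pairs $x=(i,n)$ such that $w_x:=h_i-n-1>0$. We let $x$ act as the mode $a^i_{(n)}$, which raises weights by $w_x$, and we give $x$ the parity of $a^i$. Let $X_-\subset X$ be the subset defined by $n<0$. An {\it exponent} is a finitely supported vector $\alpha=(\alpha_x)_{x\in X}$ with $\alpha_x\in\NN$ for even $x$ and $\alpha_x\in\{0,1\}$ for odd $x$. We fix a total order on $X$ and write $x^\alpha$ for the corresponding ordered product of modes. It has weight $w\cdot\alpha=\sum w_x\alpha_x$, and only finitely many exponents have weight below a given bound. A set $\cS$ of exponents is an {\it order ideal} if $\alpha\in\cS$ and $\gamma\leq\alpha$ (coordinatewise) imply $\gamma\in\cS$.

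The filtration in the next proof is the standard one of Li \cite{Li}.

\begin{lemma}\label{pbw}
Let $M$ be a module which is generated by its lowest weight space $U$, and let $u_1,\ldots,u_k$ be a homogeneous basis of $U$. Then there are order ideals $\cS_1,\ldots,\cS_k$ such that the vectors $x^\alpha u_j$ with $\alpha\in\cS_j$ form a basis of $M$. For $M=V$ and $u_1=\vac$, the exponents in $\cS_1$ are supported on $X_-$.
\end{lemma}
\begin{proof}
For real $p\geq0$, let $G_p$ be the span of the vectors $a^{i_1}_{(n_1)}\cdots a^{i_s}_{(n_s)}u$ with $u\in U$, $n_1,\ldots,n_s\in\ZZ$ and $h_{i_1}+\cdots+h_{i_s}\leq p$. Then $G_0=U$, and the jumps of this filtration form a discrete set. We claim that
\begin{equation}\label{filt}
b_{(n)}G_p\subset G_{p+h}\qquad\mbox{for }b\in V_h.
\end{equation}
This is clear for $b=\vac$. Otherwise we may assume that $b=a^i_{(-m)}b'$ with $m\geq1$ and $\wt b'\leq h-h_i$. The iterate formula writes $b_{(n)}v$ as a finite linear combination of vectors $a^i_{(l)}b'_{(l')}v$ and $b'_{(l')}a^i_{(l)}v$. So \eqref{filt} follows by induction on $h$. In particular $M=\bigcup_pG_p$.

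The supercommutator $[a^i_{(m)},a^j_{(n)}]$ is a linear combination of modes of the elements $a^i_{(s)}a^j$ with $s\geq0$. These have weight at most $h_i+h_j-1$. Hence by \eqref{filt}, the modes $a^i_{(n)}$ induce supercommuting operators, of degree $h_i$, on $\gr M=\bigoplus_pG_p/G_{<p}$. A mode which does not raise weights maps $U$ into $U=G_0$, so it kills $U$ in $\gr M$. Therefore $\gr M$ is generated by $U$ over the free supercommutative algebra $S$ on $X$.

Let $\prec$ be the lexicographic order on exponents. Let $\cS_j$ be the set of $\alpha$ such that, in $\gr M$, the element $x^\alpha u_j$ is not in the sum of $Su_1+\cdots+Su_{j-1}$ and the span of the $x^\gamma u_j$ with $\gamma\prec\alpha$ and $w\cdot\gamma=w\cdot\alpha$. The elements $x^\alpha u_j$ with $\alpha\in\cS_j$ form a basis of $\gr M$. They are homogeneous for the grading by $p$, so the same expressions form a basis of $M$. Multiplying a relation by a monomial shows that if $\alpha\notin\cS_j$, then no exponent $\alpha+\delta$ lies in $\cS_j$. Thus $\cS_j$ is an order ideal. The last assertion holds because $a^i_{(n)}\vac=0$ for $n\geq0$.
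\end{proof}

Let $y=(y_x)_{x\in X}$ be a summable family with $0\leq y_x<1$. For a set $\cS$ of exponents put
$$Z_\cS(y)=\sum_{\alpha\in\cS}y^\alpha,\qquad F(y)=\prod_{x\text{ even}}(1-y_x)^{-1}\prod_{x\text{ odd}}(1+y_x).$$
Thus $F(y)$ is the sum of $y^\alpha$ over all exponents.

\begin{lemma}\label{dom}
Let $\cS$ be an order ideal and suppose $0\leq y'_x\leq y_x$ for all $x$. Then
$$Z_\cS(y)/F(y)\leq Z_\cS(y')/F(y').$$
\end{lemma}
\begin{proof}
Let $\xi_x$ be independent random variables, uniformly distributed in $(0,1)$. For even $x$, let $\alpha_x(y)$ be the largest $k\in\NN$ with $\xi_x<y_x^k$. For odd $x$, let $\alpha_x(y)=1$ if $\xi_x<y_x/(1+y_x)$, and $\alpha_x(y)=0$ otherwise. Since $\sum y_x<\infty$, the vector $\alpha(y)$ is almost surely an exponent. It equals a given exponent $\gamma$ with probability $y^\gamma/F(y)$. So $Z_\cS(y)/F(y)$ is the probability that $\alpha(y)\in\cS$. Since $\alpha(y')\leq\alpha(y)$, this event implies $\alpha(y')\in\cS$.
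\end{proof}

\begin{definition}
Let $M_1,M_2,N$ be modules. A {\it fusion map} is a linear map $\Phi\colon M_1\otimes M_2\to N((t))$ such that, for homogeneous $a\in V$, $u\in M_1$, $v\in M_2$ and all $p,q\in\ZZ$,
\begin{equation}\label{borch}
\begin{split}
\sum_{s\geq0}\binom qs(-t)^sa_{(p+q-s)}\Phi(u\otimes v)={}&\sum_{s\geq0}\binom pst^{p-s}\,\Phi(a_{(q+s)}u\otimes v)\\
&+(-1)^{|a||u|}\sum_{s\geq0}\binom qs(-t)^{q-s}\,\Phi(u\otimes a_{(p+s)}v).
\end{split}
\end{equation}
\end{definition}

The sums on the right are finite, and the sum on the left converges $t$-adically. Equation \eqref{borch} is the Borcherds identity. Hence $a\otimes v\mapsto Y_M(a,t)v$ is a fusion map $V\otimes M\to M((t))$ for every module $M$. The {\it leading coefficient} of a nonzero element of $N((t))$ is the coefficient of the lowest power of $t$ which occurs in it.

\begin{proposition}\label{fusion}
Let $\Phi\colon M_1\otimes M_2\to N((t))$ be a fusion map. Let $v_1\in M_1$ and $v_2\in M_2$ be homogeneous, and let $u$ be the leading coefficient of $\Phi(v_1\otimes v_2)\neq0$. Let $\cS$ be a set of exponents such that the vectors $x^\alpha u$, $\alpha\in\cS$, are linearly independent. Fix $\beta_1,\beta_2>0$. For each $x=(i,n)\in X$ choose integers $p_x,q_x$ with $p_x+q_x=n$, and put
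$$c_x=\max\{\beta_1(h_i-q_x-1),\ \beta_2(h_i-p_x-1)\}.$$
Then, with $c_0=\beta_1\wt v_1+\beta_2\wt v_2$,
$$\sum_{\alpha\in\cS}e^{-c\cdot\alpha}\leq e^{c_0}\,Z_{M_1}(\beta_1)\,Z_{M_2}(\beta_2).$$
\end{proposition}
\begin{proof}
For $\rho\in\RR$, let $E_\rho\subset M_1\otimes M_2$ be the span of the homogeneous tensors $v\otimes v'$ with $\beta_1\wt v+\beta_2\wt v'\leq\rho$. Let $L_\rho\subset N((t))$ be the $\CC((t))$-span of $\Phi(E_\rho)$. Then
$$\dim_{\CC((t))}L_\rho\leq\dim_\CC E_\rho<\infty.$$
For $x=(i,n)$ consider the $\CC((t))$-linear operator
$$D_x=\sum_{s\geq0}\binom{q_x}s(-t)^sa^i_{(n-s)}$$
on $N((t))$. It preserves $N[[t]]$, and modulo $t$ it is the mode $x$. For $s\geq0$, the modes $a^i_{(q_x+s)}$ and $a^i_{(p_x+s)}$ raise weights by at most $h_i-q_x-1$ and $h_i-p_x-1$ respectively. So \eqref{borch} gives
$$D_xL_\rho\subset L_{\rho+c_x}.$$

Multiplying $\Phi(v_1\otimes v_2)$ by a power of $t$, we get an element $\ell\in L_{c_0}\cap N[[t]]$ with constant term $u$. For an exponent $\alpha$, let $D^\alpha$ be the corresponding ordered product of the $D_x$. Then $D^\alpha\ell$ lies in $L_{c_0+c\cdot\alpha}\cap N[[t]]$ and has constant term $x^\alpha u$. Elements of $N[[t]]$ whose constant terms are linearly independent over $\CC$ are linearly independent over $\CC((t))$. Therefore
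$$\#\{\alpha\in\cS: c_0+c\cdot\alpha\leq\rho\}\leq\dim E_\rho\qquad\mbox{for all }\rho\in\RR.$$
Multiply by $e^{-\rho}$ and integrate over $\RR$. The left side gives $\sum_{\alpha\in\cS}e^{-c_0-c\cdot\alpha}$, and the right side gives $Z_{M_1}(\beta_1)Z_{M_2}(\beta_2)$.
\end{proof}

We call a pair $T_1,T_2\geq1$ {\it balanced} if $1/2\leq T_1/T_2\leq2$.

\begin{corollary}\label{sub}
There is a constant $C>0$, depending only on $h_1,\ldots,h_r$, with the following property. Let $\Phi,v_1,v_2,u,\cS$ be as in Proposition \ref{fusion}, and suppose that $\cS$ is an order ideal. Then for every balanced pair $T_1,T_2$, with $T=T_1+T_2$,
$$\sum_{\alpha\in\cS}e^{-w\cdot\alpha/T}\leq e^{\wt v_1+\wt v_2}\;T^C\,Z_{M_1}(1/T_1)\,Z_{M_2}(1/T_2).$$
\end{corollary}
\begin{proof}
Take $\beta_l=1/T_l$. Then $\beta_l\leq1$ and $\beta_l\leq3/T$. For $x=(i,n)$ put $q_x=\lfloor nT_1/T\rfloor$ and $p_x=n-q_x$. Then $q_x+1\geq nT_1/T$ and $p_x\geq nT_2/T$. Fix an integer $K\geq2\max h_i+1$. We get
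$$c_x\leq\frac{3h_i-n}T=\frac{w_x+2h_i+1}T\leq\frac{w_x+K}T.$$
Put $y_x=e^{-w_x/T}$ and $y'_x=e^{-(w_x+K)/T}$. By Proposition \ref{fusion} and Lemma \ref{dom},
$$Z_\cS(y)\leq\frac{F(y)}{F(y')}Z_\cS(y')\leq\frac{F(y)}{F(y')}\,e^{\wt v_1+\wt v_2}Z_{M_1}(1/T_1)Z_{M_2}(1/T_2).$$
For each $i$, the weights $w_{(i,n)}$ form an arithmetic progression with difference $1$. So the quotient $F(y)/F(y')$ telescopes to a product of $rK$ factors of $F(y)$. Let $w_{\min}=\min_xw_x>0$. Each of these factors is at most $(1-e^{-w_{\min}/T})^{-1}\leq1+T/w_{\min}$. Since $T\geq2$, their product is at most $T^C$ for a suitable $C$.
\end{proof}

\section{the growth of a vertex algebra}
In this section we prove that the growth exists. We then show that it is continuous under truncation of the relations and that the error term cannot be improved, and we prove the freeness criterion. The first lemma is a simple case of the variant of Fekete's lemma due to de Bruijn and Erd\H{o}s \cite{BE}.

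\begin{lemma}\label{fekete}
Let $f\colon[1,\infty)\to[0,\infty)$ be nondecreasing and let $C>0$. Suppose that
$$f(T_1+T_2)\leq f(T_1)+f(T_2)+C\log(T_1+T_2)$$
for all balanced pairs. Then
$$\lim_{T\to\infty}\frac{f(T)}T=\inf_{T\geq1}\frac{f(T)+C\log(9T)}T.$$
\end{lemma}
\begin{proof}
Put $\varphi(T)=f(T)+C\log(9T)$. A balanced pair satisfies $(T_1+T_2)^2\leq9T_1T_2$, and so $\varphi(T_1+T_2)\leq\varphi(T_1)+\varphi(T_2)$. For an integer $m\geq2$ and $T\geq1$, the pair $\lfloor m/2\rfloor T$, $\lceil m/2\rceil T$ is balanced. By induction $\varphi(mT)\leq m\varphi(T)$ for all $m\geq1$. Since $\varphi$ is nondecreasing, $\varphi(T')\leq\lceil T'/T\rceil\varphi(T)$ for all $T'\geq1$. Hence $\limsup_{T'\to\infty}\varphi(T')/T'\leq\varphi(T)/T$ for every $T\geq1$, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $V$ be a vertex superalgebra of finite type. Then the limit $g_V=\frac6{\pi^2}\lim_{\beta\to0}\beta\log Z_V(\beta)$ exists and is finite. With the constant $C$ of Corollary \ref{sub},
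\begin{equation}\label{inf}
\frac{\pi^2}6g_V=\inf_{T\geq1}\frac{f_V(T)+C\log(9T)}T.
\end{equation}
In particular, $Z_V(\beta)\geq(\beta/9)^Ce^{\pi^2g_V/6\beta}$ for $0<\beta\leq1$.
\end{theorem}
\begin{proof}
By Lemma \ref{pbw}, $V$ has a basis $x^\alpha\vac$ indexed by an order ideal $\cS$. So $Z_V(1/T)=\sum_{\alpha\in\cS}e^{-w\cdot\alpha/T}$, and $f_V$ is finite, nonnegative and nondecreasing. Apply Corollary \ref{sub} to the fusion map $\Phi(a\otimes b)=Y(a,t)b$ with $v_1=v_2=u=\vac$. For every balanced pair we get
$$f_V(T_1+T_2)\leq f_V(T_1)+f_V(T_2)+C\log(T_1+T_2).$$
The result now follows from Lemma \ref{fekete}.
\end{proof}

We recall the Tauberian theorem of Hardy and Ramanujan \cite{HR}. Let $0\leq\lambda_1<\lambda_2<\cdots$ tend to infinity and let $b_n\geq0$. If $\log\sum b_ne^{-\beta\lambda_n}\sim\kappa/\beta$ as $\beta\to0$, where $\kappa>0$, then $\log\sum_{\lambda_n\leq c}b_n\sim2\sqrt{\kappa c}$ as $c\to\infty$.

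\begin{corollary}\label{count}
Let $V$ be of finite type. Then $\log\dim V_{\leq c}=\pi\sqrt{2g_Vc/3}+o(\sqrt c)$ as $c\to\infty$.
\end{corollary}
\begin{proof}
If $g_V>0$, apply the Tauberian theorem with $\kappa=\pi^2g_V/6$. If $g_V=0$, use $\dim V_{\leq c}\leq e^{\beta c}Z_V(\beta)$ with $\beta=\epsilon/\sqrt c$, and let $\epsilon\to0$.
\end{proof}

The ideals of a vertex algebra of finite type need not be finitely generated. The next result says that the growth does not notice this. It is an analogue of the approximation of the multiplicity of a filtration of ideals by the multiplicities of its truncations \cite{CSS}.

\begin{corollary}\label{trunc}
Let $V$ be of finite type and let $I\neq V$ be a graded ideal. Let $I^{[a]}$ be the ideal generated by $I\cap V_{\leq a}$. Then $g_{V/I^{[a]}}$ decreases to $g_{V/I}$ as $a\to\infty$.
\end{corollary}
\begin{proof}
Formula \eqref{inf} holds for all these quotients with the same constant $C$. For fixed $T$, the numbers $f_{V/I^{[a]}}(T)$ decrease to $f_{V/I}(T)$ by dominated convergence. Now interchange the infimum over $a$ and the infimum over $T$.
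\end{proof}

The following example shows that Theorem \ref{main} has no matching upper bound for general $V$.

\begin{example}\label{slow}
Let $\omega\colon[1,\infty)\to\RR$ be any function with $\omega(T)=o(T)$. We construct a commutative vertex algebra $B$ with one generator such that $g_B=0$ and $f_B(T_k)>\omega(T_k)$ along a sequence $T_k\to\infty$. For $\omega(T)=\sqrt T$, the algebra $B$ has no asymptotic datum.

Let $R=\CC[b_0,b_1,\ldots]$, with $\wt b_j=j+1$ and the derivation $\partial b_j=(j+1)b_{j+1}$. This is a vertex algebra with $Y(a,t)=e^{t\partial}a$, and it is strongly generated by $b_0$. Let $J_k$ be the differential ideal generated by $b_0^2,\ldots,b_{k-1}^2$.

We compute the character of $R/J_k$ by the method of \cite{FS}. Put $b(z)=\sum b_jz^j$. A linear form $\mu$ on the polynomials of degree $n$ and weight $n+m$ corresponds to the symmetric polynomial $P=\mu(b(z_1)\cdots b(z_n))$ of degree $m$, and this is a bijection. The form $\mu$ kills $J_k$ if and only if $\partial_{z_1}^j\partial_{z_2}^jP$ vanishes on $z_1=z_2$ for all $j<k$. By symmetry and induction on $k$, this holds if and only if $\prod_{i<l}(z_i-z_l)^{2k}$ divides $P$. Hence, with $q=e^{-\beta}$,
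$$Z_{R/J_k}(\beta)=\sum_{n\geq0}\frac{q^{n+kn(n-1)}}{(1-q)\cdots(1-q^n)}.$$
Comparing this sum with its largest term, and writing $n=s/\beta$, we get
$$\frac{\pi^2}6g_{R/J_k}=\max_{s\geq0}\Big(-\int_0^s\log(1-e^{-\sigma})\,d\sigma-ks^2\Big).$$
This number is positive for every $k$, and it tends to $0$ as $k\to\infty$.

We now choose $1=W_1<W_2<\cdots$ inductively. Let $B_k$ be the quotient of $R$ by the sum, over $j\leq k$, of the parts of $J_j$ of weight at least $W_j$. This sum is a differential ideal, and $B_k$ agrees with $R/J_k$ in weights at least $W_k$. So $g_{B_k}=g_{R/J_k}>0$. Choose $T_k\geq k$ with $Z_{B_k}(1/T_k)>e^{\omega(T_k)}$. Then choose $W_{k+1}$ so large that the terms of weight less than $W_{k+1}$ already give this inequality. Let $B$ be the direct limit of the $B_k$. It is a quotient of every $B_k$, so $g_B=0$. It agrees with $B_k$ in weights less than $W_{k+1}$, so $f_B(T_k)>\omega(T_k)$.
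\end{example}

We say that $a^1,\ldots,a^r$ {\it generate $V$ freely} if the vectors $x^\alpha\vac$, where $\alpha$ runs over all exponents supported on $X_-$, form a basis of $V$. There is a {\it relation in weight $w$} if those of weight $w$ are linearly dependent. The character of a freely generated algebra is
$$F_V(\beta)=\prod_{a^i\text{ even}}\ \prod_{j\geq0}\big(1-e^{-\beta(h_i+j)}\big)^{-1}\prod_{a^i\text{ odd}}\ \prod_{j\geq0}\big(1+e^{-\beta(h_i+j)}\big).$$
If there are $r_0$ even and $r_1$ odd generators, then comparison with integrals gives
\begin{equation}\label{freegrowth}
\lim_{\beta\to0}\beta\log F_V(\beta)=\frac{\pi^2}6\Big(r_0+\frac{r_1}2\Big).
\end{equation}

\begin{theorem}\label{free}
Let $V$ be strongly generated by $r_0$ even and $r_1$ odd homogeneous elements, all of weight at least $1$. Then the following are true.
\begin{enumerate}
\item $g_V\leq r_0+r_1/2$, and equality holds if and only if these elements generate $V$ freely.
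\item If $r_1=0$ and there is a relation in weight $w$, then $g_V\leq r_0-\dfrac{6(\log2)^2}{\pi^2w}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $P(\beta)=Z_V(\beta)/F_V(\beta)\leq1$. We first show that
\begin{equation}\label{double}
P(\beta)\leq P(2\beta)^2\qquad\mbox{for all }\beta>0.
\end{equation}
Let $\cS$ be the order ideal given by Lemma \ref{pbw} for $V$. It is supported on $X_-$. Apply Proposition \ref{fusion} to $\Phi(a\otimes b)=Y(a,t)b$ with $v_1=v_2=\vac$, $\beta_1=\beta_2=2\beta$ and $q_x=\lfloor n/2\rfloor$. For $x=(i,-j-1)\in X_-$ we get
$$c_x=2\beta\big(h_i+\lfloor j/2\rfloor\big)\geq\beta(2h_i+j-1)\geq\beta w_x,$$
because $h_i\geq1$. Put $y_x=e^{-\beta w_x}$ and $y'_x=e^{-c_x}$ for $x\in X_-$, and $y_x=y_x'=0$ otherwise. Then $y'\leq y$ and $F(y)=F_V(\beta)$. Also $F(y')=F_V(2\beta)^2$, since $\lfloor j/2\rfloor$ takes each value twice. Proposition \ref{fusion} gives $Z_\cS(y')\leq Z_V(2\beta)^2$. So \eqref{double} follows from Lemma \ref{dom}.

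By \eqref{double}, the quantity $\beta\log P(\beta)$ does not increase when $\beta$ is halved. Hence Theorem \ref{main} and \eqref{freegrowth} give
\begin{equation}\label{defect}
\frac{\pi^2}6\Big(g_V-r_0-\frac{r_1}2\Big)\leq\beta\log P(\beta)\qquad\mbox{for all }\beta>0.
\end{equation}

$(1)$ If $V$ is freely generated, then $P=1$ and $g_V=r_0+r_1/2$. Otherwise $P(\beta)<1$, and \eqref{defect} gives the strict inequality.

$(2)$ There is an exponent $\gamma\notin\cS$ of weight $w$ which is supported on $X_-$. No exponent $\alpha\geq\gamma$ lies in $\cS$. Since all generators are even, these exponents contribute $e^{-\beta w}F_V(\beta)$ to $F_V(\beta)$. So $P(\beta)\leq1-e^{-\beta w}$. Take $\beta=(\log2)/w$ in \eqref{defect}.
\end{proof}

\begin{example}\label{vir}
Let $V$ be the simple Virasoro vertex algebra of the $(p,q)$ minimal model. It has one generator, of weight $2$, and a relation in weight $w=(p-1)(q-1)$. Its growth is $1-6/pq$ \cite{KW}, which is at least $1-6/w$. So the order $1/w$ in Theorem \ref{free}$(2)$ cannot be improved. As another illustration, Theorem \ref{free}$(1)$ shows that for every level $k$ the growth of $L_k(\mathfrak g)$ is less than $\dim\mathfrak g$ if and only if the universal affine vertex algebra $V^k(\mathfrak g)$ is not simple.
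\end{example}

\section{the growth of modules}
In this section we compare the character of a module with that of the algebra. The upper bound holds for all finitely generated modules. For the lower bound we fuse a module with its contragredient.

\begin{lemma}\label{layers}
Let $N$ be a finitely generated module. Put $N_0=0$, and let $N_{j+1}/N_j$ be the submodule of $N/N_j$ generated by its lowest weight space. Then $N_j=N$ for some $j$.
\end{lemma}
\begin{proof}
As long as $N/N_j\neq0$, its lowest weight increases strictly with $j$. The weights of $N$ form a discrete set. So $N_j$ eventually contains any given finite set of generators.
\end{proof}

\begin{proposition}\label{upper}
Let $V$ be of finite type and let $M\neq0$ be a finitely generated module. Then $\limsup_{T\to\infty}f_M(T)/T\leq\pi^2g_V/6$.
\end{proposition}
\begin{proof}
Characters are additive. So by Lemma \ref{layers} we may assume that $M$ is generated by its lowest weight space, and after a shift we may assume that the lowest weight is $0$. Take $u_1,\ldots,u_k$ and $\cS_1,\ldots,\cS_k$ as in Lemma \ref{pbw}. The set $X\setminus X_-$ is finite, so \eqref{freegrowth} shows that $L=\limsup f_M(T)/T$ is finite.

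Apply Corollary \ref{sub} to $\Phi(a\otimes v)=Y_M(a,t)v$ with $v_1=\vac$, $v_2=u=u_j$ and $T_1=T_2$. Summing over $j$, we get for $T\geq1$
$$f_M(2T)\leq f_V(T)+f_M(T)+C\log(2T)+\log k.$$
Divide by $T$ and let $T\to\infty$. By Theorem \ref{main}, $2L\leq\pi^2g_V/6+L$.
\end{proof}

From now on $V$ is a vertex operator algebra of finite type. Thus $V$ is purely even, it has a conformal vector with modes $L_n$, and it is graded over $\NN$ by $L_0$. We consider modules $M=\bigoplus_{n\in\NN}M_n$ with finite dimensional $M_n$, such that $L_0$ acts on $M_n$ as $h+n$ for a fixed $h\in\CC$. Every irreducible ordinary module has this form. We continue to call $n$ the weight. The contragredient module $M'=\bigoplus_nM_n^*$ has the same character as $M$. We put $\Ann M=\{a\in V:Y_M(a,t)=0\}$. This is a graded ideal, and $M$ is {\it faithful} if it is zero.

We use the skew-symmetry and adjoint constructions for intertwining operators (see \cite[Sections 5.4 and 5.5]{FHL} and \cite{HL}). Applied to $Y_M$, they show that the formula
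\begin{equation}\label{adj}
\langle\cY(v,t)v',a\rangle=\big\langle v',\ e^{t^{-1}L_{-1}}\,Y_M(a,-t^{-1})\,e^{tL_1}e^{\pi iL_0}t^{-2L_0}v\big\rangle,
\end{equation}
for $v\in M$, $v'\in M'$ and $a\in V$, defines an intertwining operator of type $\binom{V'}{M\ M'}$. Therefore
$$\Phi(v\otimes v')=t^{2h}\cY(v,t)v'$$
is a fusion map $M\otimes M'\to V'((t))$. For homogeneous $v$ and $v'$, the coefficient of $t^{n-\wt v-\wt v'}$ in $\Phi(v\otimes v')$ has weight $n$.

\begin{theorem}\label{modules}
Let $V$ be a vertex operator algebra of finite type such that the module $V'$ is finitely generated. Let $M$ be a faithful, finitely generated module. Then
$$\frac{\pi^2}6g_VT-O(\log T)\ \leq\ f_M(T)\ \leq\ \frac{\pi^2}6g_VT+o(T)\qquad\mbox{as }T\to\infty.$$
\end{theorem}
\begin{proof}
The upper bound is Proposition \ref{upper}. For the lower bound, we first show that the coefficients of the series $\Phi(v\otimes v')$ span $V'$. Their span is a graded subspace. Suppose that a homogeneous $a\in V$ is orthogonal to it. The operator $t^{2h}e^{tL_1}e^{\pi iL_0}t^{-2L_0}$ is invertible on $M[t^{\pm1}]$. The transpose of $e^{t^{-1}L_{-1}}$ is invertible on $M'[t^{\pm1}]$. So \eqref{adj} shows that all matrix coefficients of $Y_M(a,-t^{-1})$ vanish. Since $M$ is faithful, $a=0$.

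Let $0=N_0\subset\cdots\subset N_m=V'$ be the filtration of Lemma \ref{layers}. Fix $j<m$, and let $\Phi_j$ be the composite of $\Phi$ with the projection to $(V'/N_j)((t))$. It is a fusion map whose coefficients span $V'/N_j$. Let $U$ be the lowest weight space of $V'/N_j$. For homogeneous $v$ and $v'$, the weights of the coefficients of $\Phi_j(v\otimes v')$ increase with the power of $t$. So a nonzero coefficient which lies in $U$ is the leading coefficient. Hence $U$ has a basis $u_1,\ldots,u_k$ consisting of leading coefficients of such series.

Apply Lemma \ref{pbw} to $N_{j+1}/N_j$ with this basis. Then apply Corollary \ref{sub} to $\Phi_j$ and each pair $(u_l,\cS_l)$, with $T_1=T_2$. Summing over $l$ and $j$, we find a constant $C'$ such that
$$Z_V(1/2T)=Z_{V'}(1/2T)\leq C'\,T^C\,Z_M(1/T)\,Z_{M'}(1/T)\qquad\mbox{for }T\geq1.$$
Since $Z_{M'}=Z_M$, this says that $2f_M(T)\geq f_V(2T)-O(\log T)$. By \eqref{inf} we have $f_V(2T)\geq\frac{\pi^2}3g_VT-C\log(18T)$, and the lower bound follows.
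\end{proof}

\begin{corollary}\label{simple}
Let $V$ be a vertex operator algebra of finite type which has finite length as a module over itself. Let $M$ be an irreducible module and put $g=g_{V/\Ann M}$. Then $\beta\log Z_M(\beta)\to\pi^2g/6$ as $\beta\to0$. If $g>0$, then $\log\dim M_n\sim\pi\sqrt{2gn/3}$. If $V$ is simple, then $g=g_V$ for every $M$.
\end{corollary}
\begin{proof}
The algebra $V/\Ann M$ is of finite type and has finite length. So its contragredient has finite length and is finitely generated. The first assertion now follows from Theorem \ref{modules}. If $V$ is simple, then $\Ann M=0$.

Suppose that $g>0$. The Tauberian theorem gives $\log\dim M_{\leq n}\sim\pi\sqrt{2gn/3}$. So it is enough to show that $\dim M_n$ is nondecreasing for large $n$. Let $0\neq v\in M_n$ with $L_{-1}v=0$. The nonzero vectors $v,L_1v,\ldots,L_1^kv$, where $k\leq n$, span a module over $\langle L_{-1},L_0,L_1\rangle$. On it $2L_0=[L_1,L_{-1}]$ has trace zero, which gives $2(h+n)=k$. This is impossible for large $n$, because $k\leq n$. Thus $L_{-1}\colon M_n\to M_{n+1}$ is injective for large $n$.
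\end{proof}

The algebra of Example \ref{slow} is not simple. The remaining part of \eqref{datum} therefore leads to the following question, which we are not able to answer.

\begin{question}
Let $V$ be a simple vertex operator algebra of finite type. Is $\log Z_V(\beta)\leq\pi^2g_V/6\beta+O(\log(1/\beta))$ as $\beta\to0$? If so, does $V$ have an asymptotic datum?
\end{question}

\end{document}
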